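\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\BA}{\mathbb A}
\newcommand{\BP}{\mathbb P}
\newcommand{\BF}{\mathbb F}
\newcommand{\BL}{\mathbb L}
\newcommand{\BT}{\mathbb T}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\CO}{\mathcal O}
\newcommand{\CF}{\mathcal F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Mst}{\mathrm M_{\mathrm{st}}}
\newcommand{\Pst}{\mathrm P_{\mathrm{st}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}

\title[Resolutions of wild quotient singularities]{Resolutions of wild quotient singularities for finite classical groups}
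\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a finite symplectic or unitary group, or a finite orthogonal group of odd characteristic, acting on any number of copies of its natural module in the defining characteristic. We prove that the quotient has a projective resolution with simple normal crossings boundary. There is no restriction on the rank of $\Gamma$ or on the size of the field. The resolution is cut out by a Frobenius equation in a tower of modifications of the variety of complete forms, and these modifications are built from successive weighted blow-ups. As a consequence, the stringy motives of these quotients, when finite, satisfy the duality asked for by Wood and Yasuda.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $V$ be a representation of a finite group $\Gamma$ over $k$. If $p$ does not divide $|\Gamma|$, the singularities of $V/\Gamma$ can be resolved much as in characteristic zero; see \cite{Bergh,Buonerba}. Otherwise the quotient is called \emph{wild}. Wild quotients need not be Cohen--Macaulay or log canonical, and few of them are known to have a resolution beyond dimension three, where \cite{CP} applies.

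These quotients are also a test case for resolution in general. The wild McKay correspondence expresses the stringy invariants of $V/\Gamma$ as weighted counts of $\Gamma$-extensions of a local field. A sufficiently good resolution forces these counts to satisfy rationality and duality properties, and Wood and Yasuda have proposed checking them as a way to look for counterexamples; see \cite{WY} and \cite[\S\S 5--6]{Yasuda}. The underlying geometric question is the following.

\begin{problem}\label{prob}
Let $X=V/\Gamma$. Is there a smooth variety $R$ with a projective morphism $\pi:R\to X$ which is an isomorphism over a dense open subset $X^\circ$, such that $R\setminus\pi^{-1}(X^\circ)$ is a simple normal crossings divisor, and such that the scaling action of $\Gm$ preserves $X^\circ$ and lifts to $R$?
\end{problem}

We call such a $\pi$ a \emph{homogeneous log resolution}. We solve Problem~\ref{prob} for the vector invariants of the following groups. Let $q$ be a power of $p$, and let $\Gamma$ be the isometry group of a nondegenerate form on an $n$-dimensional space $L_0$, in one of the cases
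\begin{equation*}\tag{$\dagger$}\label{cases}
\begin{aligned}
&\Gamma=\mathrm{Sp}_n(q),&&\text{alternating form over }\BF_q;\\
&\Gamma=\mathrm{O}^{\epsilon}_n(q),&&\text{symmetric form over $\BF_q$ of any type, $q$ odd};\\
&\Gamma=\mathrm{U}_n(q),&&\text{hermitian form over }\BF_{q^2}.
\end{aligned}
\end{equation*}
Let $L_1$ be the natural $n$-dimensional representation of $\Gamma$ over $k$.

\begin{thm}\label{thm:main}
For $\Gamma$ as in \eqref{cases} and every $d\geq1$, the quotient $L_1^{\oplus d}/\Gamma$ has a homogeneous log resolution.
\end{thm}

The proof uses only one property of the forms: their moduli $\GL_n/\mathrm{Sp}_n$, $\GL_n/\mathrm O_n$ and $(\GL_n\times\GL_n)/\GL_n$ have log homogeneous compactifications. Theorem~\ref{thm:general} gives the statement in that generality.

\begin{remark}
(1) To our knowledge, earlier resolutions of singular wild linear quotients in unbounded dimension concern two kinds of groups. Hilbert schemes of points on surfaces treat $(\BA^2)^n/S_n$ and some wreath products; see the list in \cite[\S4]{Yasuda}. For $\Gamma=\mathbb Z/p$, Fan and Li \cite{FL} study an invariant weighted blow-up, which is smooth when all Jordan blocks have size two. For the groups in \eqref{cases}, earlier work concerns the invariant rings for $d=1$, as in \cite[Chapter~8]{Benson}, and the invariant fields for general $d$, as in \cite{CT}.

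(2) The theorem passes to normal subgroups of index prime to $p$, such as $\mathrm{SO}^\epsilon_n(q)$, $\Omega^\epsilon_n(q)$ and $\mathrm{SU}_n(q)$; see Remark~\ref{rem:sub}.

(3) We do not solve Problem~\ref{prob} for arbitrary groups and representations. In particular, orthogonal groups in characteristic two are not covered. Our resolution may also modify part of the smooth locus.
\end{remark}

The proof does not take a quotient by $\Gamma$ along the boundary. By Lang's theorem, a general point of $L_1^{\oplus d}/\Gamma$ is a vector space with $d$ vectors, a Frobenius-linear map $\varphi$, and a $\varphi$-invariant form. We let $\varphi$ degenerate, and we let the form degenerate in the variety $W$ of complete forms. Invariance of the form is an equation $w_0=F(w)$. Since $F$ has zero differential, this equation defines a log smooth scheme as soon as the two forms $w_0$ and $w$ extend to a common equivariant log smooth model.

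The cokernel of $\varphi$ is generated by the $d$ vectors, so the common model can be built one vector at a time. For one vector, we must resolve the rational map
\[
W\times\BA^1\dashrightarrow W,\qquad (x,s)\longmapsto\lambda(s)x,
\]
where $\lambda$ is a cocharacter. We make a weighted blow-up $b$ of the deepest Bia\l ynicki-Birula stratum, with exceptional parameter $t$. The rescaled map $\lambda(t)b$ is regular, avoids that stratum, and is again log smooth modulo the group action. We are then left with the same problem, with one stratum fewer and one more monomial parameter.

Several ingredients are borrowed. Transversality to the graph of Frobenius is used in \cite{DL} and in Lafforgue's compactification of the Lang isogeny \cite{Lafforgue}, which is the closest precedent for our construction. Degenerating $\varphi$ is Drinfeld's description of finite $\BF_q$-module schemes \cite{Drinfeld}. An induction in which a blow-up reproduces a smaller instance of the problem with an extra monomial parameter is used for local models in \cite{YZZ}. Weighted blow-ups of Bia\l ynicki-Birula strata come from \cite{Thaddeus}, and we present them by extended Rees algebras as in \cite{Wlodarczyk}. Related smoothness results for convex varieties are proved in \cite{OS}.

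Theorem~\ref{thm:main} applies to stringy invariants. Write $\Mst(X)$ for the stringy motive, $\Mst(X)_o$ for the stringy motive at the origin, and $\Pst(X;T)$, $\Pst(X;T)_o$ for their Poincar\'e realizations, in which $\BL=[\BA^1]$ becomes $T^2$; see \cite[\S\S2, 6]{Yasuda}. These are finite when $X$ is log terminal.

\begin{cor}\label{cor:stringy}
Let $X=L_1^{\oplus d}/\Gamma$ with $\Gamma$ as in \eqref{cases} and $d\geq2$. If $X$ is log terminal, then $\Mst(X)$ is a finite sum of classes of varieties multiplied by rational functions in a root of $\BL$, and
\[
\Pst(X;T)_o=T^{2nd}\,\Pst(X;T^{-1}).
\]
Moreover, $X$ is canonical whenever $d\geq n(q-1)$, with $q$ replaced by $q^2$ in the unitary case.
\end{cor}

For these quotients, this establishes the rationality that \cite[\S5]{Yasuda} derives from a hypothetical log resolution, and answers the duality question of \cite[\S6]{Yasuda}.

\begin{example}
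Take $p=q=2$ and $\Gamma=\mathrm{Sp}_{2m}(2)$, whose Sylow $2$-subgroup has order $2^{m^2}$. The quotient $\BA^{2md}/\Gamma$ has a homogeneous log resolution for all $m$ and $d$. For $d\geq2m$ it is canonical and satisfies the duality above.
\end{example}

\section{Quotient singularities and their resolutions}\label{sec:two}

Log schemes are fine and saturated, of finite type over $k$, with Zariski log structures. Their fiber products are taken in that category. We write $Z^\circ$ for the locus where the log structure of $Z$ is trivial. An \emph{snc variety} is a smooth variety with the log structure of a simple normal crossings divisor. We use the following facts from \cite{Kato1,Kato2,Niziol}.
\begin{itemize}
\item[(L1)] A log smooth $Z$ is normal, $Z^\circ$ is dense, and its log structure consists of the functions invertible on $Z^\circ$. Hence a morphism of log smooth schemes is just a morphism of schemes preserving the trivial loci. It is log smooth if and only if it is surjective on log tangent spaces.
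\item[(L2)] A fiber product is finite over the fiber product of the underlying schemes, and its trivial locus is the fiber product of the trivial loci. Log smoothness is stable under base change.
\item[(L3)] A log blow-up of a log smooth $Z$ is log smooth, projective over $Z$, and an isomorphism over $Z^\circ$. Some log blow-up is snc. The action of a connected group preserving $Z^\circ$ fixes every stratum and every monomial ideal, so it lifts to every log blow-up.
\end{itemize}

Let $L=L_1\oplus\cdots\oplus L_e$ be a graded $k$-vector space of dimension $\ell$. Let $F:L\to L$ be a $q$-linear bijection which permutes the summands. Put $G=\prod_i\GL(L_i)$, with Frobenius $F(g)=FgF^{-1}$. Fix indices $i_1,\ldots,i_d$ meeting every $F$-orbit of summands, and put
\[
V=L_{i_1}\oplus\cdots\oplus L_{i_d}.
\]
A projective snc $G$-variety $W$ is \emph{log homogeneous} if $\Lie G$ generates its log tangent bundle; compare \cite{Huruguen}. Then $W^\circ$ is a single orbit.

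\begin{thm}\label{thm:general}
Let $W$ be a log homogeneous $G$-variety such that $W$, its boundary and the action are defined over $\BF_q$. Let $x\in W^\circ(\BF_q)$, and let $\Gamma$ be the stabilizer of $x$ in $G^F$. Then $V/\Gamma$ has a homogeneous log resolution.
\end{thm}

\subsection{Auxiliary varieties}

We first put \eqref{cases} in this setting. In all three cases take $L=L_0\otimes_{\BF_q}k$ and $i_1=\cdots=i_d=1$. In the first two cases $L=L_1$, and we let $\CF$ be the space of alternating, respectively symmetric, forms on $L$. In the unitary case $L=L_1\oplus L_2$, and $F$ exchanges the summands. Here we let $\CF$ be the space of bilinear forms $L_1\times L_2\to k$, viewed as symmetric forms on $L$ for which $L_1$ and $L_2$ are totally isotropic. The given form, or its trace to $\BF_q$ in the unitary case, is a nondegenerate point of $\CF(\BF_q)$. Its stabilizer in $G^F$ is $\Gamma$.

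The next lemma is the classical construction of complete forms; see \cite{Thaddeus2}. We recall the charts in order to keep track of the characteristic.

\begin{lem}\label{lem:forms}
In each case of \eqref{cases}, the nondegenerate locus of $\CF$ is the open orbit of a log homogeneous $G$-variety $W$ defined over $\BF_q$.
\end{lem}

\begin{proof}
In the alternating case, put $m=n/2$, let $I_j$ be the ideal of $2j\times2j$ Pfaffians, and let $J$ be the standard form of rank two. Otherwise put $m=n$, let $I_j$ be the ideal of $j\times j$ minors, and let $J=(1)$. Let $C(\CF)$ be the blow-up of $\CF$ along $I_1\cdots I_m$.

Every nonzero form can be moved by $G$ to one whose upper left block is a nonzero multiple of $J$. For symmetric forms this uses $p\neq2$. So the blow-up along $I_1$ is covered by $G$-translates of the chart on which
\[
\omega=\tau_1\,u\cdot(J\oplus\omega').
\]
Here $u$ runs through the unipotent group which clears the rows and columns of that block, and the Schur complement $\omega'$ is an arbitrary form of the same kind and smaller size. On this chart $I_{j+1}(\omega)=\tau_1^{j+1}I_j(\omega')$. By induction, $C(\CF)$ is covered by translates of a chart $U\times\BA^m$, where $U\subset G$ is a block unitriangular group and
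\[
\omega=u\cdot(\tau_1J\oplus\tau_1\tau_2J\oplus\cdots\oplus\tau_1\cdots\tau_mJ).
\]
The degenerate locus is $\tau_1\cdots\tau_m=0$.

The ideals $I_j$ are homogeneous, so $C(\CF)$ is a line bundle over a projective variety, with fiber coordinate $\tau_1$. Let $W$ be obtained by adding the section at infinity, which we include in the boundary. The diagonal torus of $G$ acts on $(\tau_1,\ldots,\tau_m)$ through a surjection onto $\Gm^m$. This surjection is smooth, again using $p\ne2$ in the symmetric case. Hence the Lie algebras of $U$ and of the torus generate the log tangent bundle on the chart, including at $\tau_1=\infty$. The $I_j$ are defined over $\BF_q$, and so is $W$.
\end{proof}

Return to the general setting. For a graded endomorphism $A$ of $L$, put $\varphi=A\circ F$. Define the open subset of an affine space
\[
S=\{(A,v):\ v=(v_a)\in V,\ \text{the vectors }\varphi^jv_a\ (0\leq j<\ell)\text{ span }L\}.
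\]
At a field-valued point it is equivalent to allow all $j\geq0$, because the spans increase strictly until they stabilize. The group $G$ acts on $S$ by
\[
g\cdot(A,v)=(gAF(g)^{-1},\,gv).
\]
Let $V^\circ=\{v:(1,v)\in S\}$. It is nonempty, since $L$ has only finitely many $F$-stable subspaces, and $G^F$ acts freely on it. By Lang's theorem, the map
\begin{equation}\label{eq:lang}
G\times V^\circ\longrightarrow S,\qquad(g,u)\longmapsto(gF(g)^{-1},\,gu)
\end{equation}
is a $G^F$-torsor over the locus $\det A\neq0$.

\begin{prop}\label{prop:quot}
\textup{(1)} There is a Zariski locally trivial $G$-torsor $S\to Q$, where $Q$ is a smooth quasi-projective variety containing $V^\circ/G^F$ as a dense open subset.

\textup{(2)} Let $\CO\supset k$ be a valuation ring of $K=k(V)$. The point $\Spec K\to Q$ extends to $\Spec\CO$ if and only if $k[V]\subset\CO$.
\end{prop}

\begin{proof}
(1) Send $(A,v)$ to the family of homogeneous vectors $x_{a,j}=\varphi^jv_a$, for $0\leq j\leq\ell$. Consider the variety of all families of the same degrees whose members with $j<\ell$ span $L$. It is the frame bundle over an open subset of a product of Grassmannians. For such a family over any ring, the $F(x_{a,j})$ with $j<\ell$ also span. Thus the equations $AF(x_{a,j})=x_{a,j+1}$ have at most one solution $A$, and solvability is a closed condition. So $S$ is a $G$-stable closed subscheme of the frame bundle, and it descends to a locally closed subscheme $Q$ of the base. Since $S$ is smooth and irreducible, so is $Q$. The last assertion follows from \eqref{eq:lang}.

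(2) Let $v\in V\otimes K$ be the generic point. The point extends exactly when there is a graded $F$-stable $\CO$-lattice $\Lambda\subset L\otimes K$ generated by the $F^jv_a$. Use coordinates with respect to an $\BF_q$-basis of $L^F$, so that $F$ raises coordinates to the $q$-th power.

Suppose that $\Lambda$ exists, and let $\xi$ be a coordinate. Then $\xi(\Lambda)=y\CO$ for some $y\neq0$. Stability under $F$ gives $y^q\in y\CO$, so $y\in\CO$. Hence all coordinates of the $v_a$ lie in $\CO$.

Conversely, suppose that these coordinates lie in $\CO$, and let $\Sigma$ be their $\BF_q$-span. The polynomial $\prod_{\sigma\in\Sigma}(y-\sigma)$ is monic and $\BF_q$-linear, has coefficients in $\CO$, and kills every coordinate. Therefore the $\CO$-span of all $F^jv_a$ is finitely generated. It is graded and $F$-stable, and it has full rank because $v\in V^\circ(K)$. It is the required lattice.
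\end{proof}

\subsection{The Frobenius equation and the resolution}

The following result is proved in \S\ref{sec:three}. We give $\BP^1$, with coordinate $s$, the boundary $\{0,\infty\}$.

\begin{thm}\label{thm:flow}
Let $W$ be a log homogeneous $G$-variety and $\lambda:\Gm\to G$ a cocharacter. Let $P$ be the parabolic subgroup of those $g$ for which $\lambda(s)g\lambda(s)^{-1}$ is regular at $s=0$. There are a projective snc $(P\times\Gm)$-variety $\widetilde W$ and an equivariant morphism $\widetilde W\to W\times\BP^1$ such that:
\begin{enumerate}
\item $\widetilde W^\circ$ maps isomorphically onto an open subset of $W^\circ\times\Gm$;
\item the rational map $(x,s)\mapsto\lambda(s)x$ to $W$ is regular on the locus $s\neq\infty$ of $\widetilde W$.
\end{enumerate}
\end{thm}

Let $\Lambda$ be a graded vector bundle, locally isomorphic to $L$, on a log scheme. A \emph{frame} is a graded isomorphism $\Lambda\to L$. A \emph{$W$-structure} on $\Lambda$ is a $G$-equivariant log morphism from the frame bundle to $W$.

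Give the $a$-th basis vector of $k^d$ the degree $i_a$. Let $\Gr$ be the variety of graded quotients of $L\oplus k^d$ isomorphic to $L$, and let $\Lambda$ be the universal quotient. The group $G\times\Gm$ acts on $\Gr$. The locus where $L\to\Lambda$ is an isomorphism is identified with $V$, by sending $u$ to $(1,u):L\oplus k^d\to L$.

\begin{prop}\label{prop:tower}
There are an integral projective log smooth $(G\times\Gm)$-scheme $Z$, an equivariant morphism $(w_0,\rho):Z\to W\times\Gr$, and a $W$-structure $w$ on $\rho^*\Lambda$ such that:
\begin{enumerate}
\item $w_0$ is log smooth;
\item $Z^\circ$ maps isomorphically onto an open subset of $W^\circ\times V$;
\item on $Z^\circ$, the isomorphism $L\to\Lambda$ carries $w_0$ to $w$.
\end{enumerate}
Here $\Gm$ acts trivially on $W$.
\end{prop}

\begin{proof}
The statement does not involve $F$, and we prove it for arbitrary indices $i_a$.

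Suppose first that $d=1$ and $i_1=i$, so that $\Gr=\BP(L_i\oplus k)$. Choose a graded basis $e_1,\ldots,e_\ell$ of $L$ with $e_1\in L_i$, and let $\lambda(s)=\mathrm{diag}(s,1,\ldots,1)$. Then $P$ is the stabilizer of the line $ke_1$, on which it acts by a character $\chi$. Let $P$ act on $\BP^1$ by $\chi^{-1}$. The map $(g,s)\mapsto s^{-1}ge_1$ defines a birational morphism $G\times^P\BP^1\to\Gr$. Let $P$ act on the variety $\widetilde W$ of Theorem~\ref{thm:flow} through $(1,\chi^{-1})$, and put
\[
N_i=G\times^P\widetilde W\longrightarrow G\times^P(W\times\BP^1)=W\times(G\times^P\BP^1)\longrightarrow W\times\Gr .
\]
Then $N_i$ is a projective snc $(G\times\Gm)$-variety satisfying (2). The map $w_0:N_i\to W$ is $G$-equivariant, and $\Lie G$ generates the log tangent bundle of $W$. So $w_0$ is log smooth by (L1).

We check that the $W$-structure prescribed by (3) extends. By equivariance it suffices to do this on $\widetilde W$. Where $s\neq0$, the map $L\to\Lambda$ is an isomorphism and there is nothing to prove. Where $s\neq\infty$, let $\varepsilon\in\Lambda$ be the image of $1\in k$. Then $e_1=s\varepsilon$, and $\varepsilon,e_2,\ldots,e_\ell$ is a basis of $\Lambda$. In this basis $L\to\Lambda$ has matrix $\lambda(s)$. Hence $w=\lambda(s)w_0$, which is regular by Theorem~\ref{thm:flow}. It is a log morphism by (L1).

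For general $d$, let $(Z',\Lambda',w')$ be constructed for the first $d-1$ indices. A local frame of $\Lambda'$ turns $w'$ into a log morphism to $W$, and we form
\[
Z=Z'\times_{w',\,W,\,w_0}N_{i_d}.
\]
Since $N_{i_d}$ and all its data are $G$-equivariant, these local fiber products glue and the action of $G\times\Gm$ lifts to the result. The morphism $Z\to Z'$ is projective and log smooth by (L2), which gives (1). From $N_{i_d}$, the scheme $Z$ inherits a quotient $\Lambda$ of $\Lambda'\oplus\CO_Z$ with a $W$-structure. Over $Z'^\circ$, use the frame given by $L\simeq\Lambda'$. Then $Z^\circ=Z'^\circ\times_{W^\circ}N_{i_d}^\circ$, which gives (2) and (3). Finally, $Z$ is normal with an irreducible dense open subset, so it is integral.
\end{proof}

\begin{lem}\label{lem:equalizer}
Let $f,h:Z\to W$ be morphisms of log smooth schemes. If $f$ is log smooth and $h$ has zero log differential, then the equalizer $E=Z\times_{W\times W}W$ is log smooth.
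\end{lem}

\begin{proof}
Let $D_0\subset D$ be a strict square-zero thickening of affine log schemes, and let $z_0:D_0\to Z$ satisfy $fz_0=hz_0$. Lift $z_0$ to $z:D\to Z$. Since $f$ is log smooth, there is a second lift $z'$ with $fz'=hz$. The two lifts differ by a log derivation, which is killed by the differential of $h$. Hence $hz'=hz=fz'$, and $z'$ is a lift to $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
For $(A,v)\in S$, the linear map $(A,v):L\oplus k^d\to L$ is surjective. Thus $S$ is an open subset of the frame bundle of $\Lambda$ over $\Gr$. Put $Z^\square=S\times_{\Gr}Z$, with the log structure pulled back from $Z$. It is smooth and strict over $Z$, and it carries two log morphisms
\[
w_0,\,w:Z^\square\longrightarrow W,
\]
of which $w_0$ is log smooth. The Frobenius $F:W\to W$ has zero log differential. By Lemma~\ref{lem:equalizer}, the equalizer
\begin{equation}\label{eq:frob}
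E=\{w_0=F(w)\}
\end{equation}
is log smooth. It is finite over $Z^\square$ by (L2).

Let $G$ act on $Z^\square$ by $g(A,v,z)=(gAF(g)^{-1},gv,F(g)z)$. This changes $(w_0,w)$ into $(F(g)w_0,gw)$, so $G$ acts on $E$. Scaling $v$ and $z$ gives a commuting action of $\Gm$. Since $Z$ is normal and projective, it has a $G$-linearized ample line bundle. Therefore $E\to S$ descends to a projective morphism $E/G\to Q$. Locally on $Q$ we have $E\simeq G\times(E/G)$, so $E/G$ is log smooth.

\smallskip\noindent\emph{The trivial locus.}
A point of $E^\circ$ is a triple $(A,v,w)$ with $(A,v)\in S$ and $A$ invertible, such that
\[
(A^{-1}w,A^{-1}v)\in Z^\circ,\qquad A^{-1}w=F(w).
\]
Pull back along \eqref{eq:lang} and write $w=gy$. The second condition becomes $y=F(y)$. Since $Z^\circ$ is $G$-stable, the first becomes $(y,u)\in Z^\circ$. Hence
\[
E^\circ/G=\Omega/G^F,\qquad \Omega=Z^\circ\cap\bigl(W^\circ(\BF_q)\times V^\circ\bigr).
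\]
The fiber $\Omega_x$ over $x$ is an open subset of $V^\circ$ stable under $\Gamma\times\Gm$. It is nonempty, because $Z^\circ$ is $G$-stable and $G$ is transitive on $W^\circ$. Thus $X^\circ=\Omega_x/\Gamma$ is both a dense open subset of $X=V/\Gamma$ and a connected component of $E^\circ/G$. Let $R$ be an snc log blow-up of the connected component of $E/G$ containing it. Then $R^\circ=X^\circ$, the group $\Gm$ acts on $R$, and $R$ is projective over $Q$.

\smallskip\noindent\emph{The morphism to $X$.}
Take a valuation of $k(R)=k(X)$ over $k$ and extend it to $k(V)$. Since $R\to Q$ is proper, it has a center on $R$ if and only if it has one on $Q$. By Proposition~\ref{prop:quot}, this holds if and only if it has a center on $V$, or equivalently on $X$.

Each local ring of the normal variety $R$ is the intersection of the valuation rings containing it, so it contains $k[X]$. This gives a birational morphism $\pi:R\to X$. It is proper by the valuative criterion, for which valuations of the function field suffice. It is projective because $R$ is quasi-projective. Finally, $R^\circ\to\pi^{-1}(X^\circ)$ is a section of a separated morphism and has dense image, so $\pi^{-1}(X^\circ)=R^\circ$.
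\end{proof}

Theorem~\ref{thm:main} follows from Theorem~\ref{thm:general} and Lemma~\ref{lem:forms}.

\begin{remark}\label{rem:sub}
Let $\Gamma'\subset\Gamma$ be normal of index prime to $p$. The normalization of $R$ in $k(V)^{\Gamma'}$ is \'etale over $R^\circ$ and tame along the boundary. By Abhyankar's lemma it is a Kummer \'etale cover, hence log smooth. An snc log blow-up of it is a homogeneous log resolution of $V/\Gamma'$.
\end{remark}

\subsection{Stringy motives}

\begin{proof}[Proof of Corollary~\ref{cor:stringy}]
We combine Batyrev's computation, as in \cite[\S3]{WY}, with the Bia\l ynicki-Birula decomposition. Let $D_j$ be the boundary components of $R$, and write $K_R=\pi^*K_X+\sum a_jD_j$, where $a_j>-1$. Put $D_J=\bigcap_{j\in J}D_j$. By inclusion--exclusion, the formula for the stringy motive along a subset $C$ in \cite[\S2.2]{Yasuda} reads
\[
\Mst(X)_C=\sum_J[D_J\cap\pi^{-1}(C)]\prod_{j\in J}\gamma_j(\BL),\qquad
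\gamma_j(\BL)=\frac{\BL-\BL^{1+a_j}}{\BL^{1+a_j}-1}.
\]
This proves the first assertion.

Each $D_J$ is smooth, $\Gm$-stable and proper over $X$. Its fixed locus lies over $o$ and is therefore projective. Every point of $D_J$ has a limit at $0$, and it has a limit at $\infty$ exactly when it lies over $o$. By \cite{BB},
\[
[D_J]=\sum_\Phi[\Phi]\,\BL^{n^+_\Phi},\qquad[D_J\cap\pi^{-1}(o)]=\sum_\Phi[\Phi]\,\BL^{n^-_\Phi},
\]
where $\Phi$ runs through the fixed components and $n^+_\Phi+n^-_\Phi+\dim\Phi=nd-|J|$. Poincar\'e duality for the $\Phi$ gives
\[
\mathrm P(D_J\cap\pi^{-1}(o);T)=T^{2(nd-|J|)}\,\mathrm P(D_J;T^{-1}).
\]
Since $\gamma_j(\BL^{-1})=\BL^{-1}\gamma_j(\BL)$, summing over $J$ proves the duality.

For the last assertion, regard $\Gamma$ as a subgroup of $\GL_n(\BF_q)$, replacing $q$ by $q^2$ in the unitary case. Use $S$ and $Q$ for $L=L_1$. The form $\eta=(du)^{\otimes(q-1)}$, where $du$ is the volume form of $V$, is $\GL_n(\BF_q)$-invariant. It generates $\CO((q-1)K_X)$, because $V\to X$ is \'etale in codimension one for $d\geq2$. Let $\mu$ be an invariant volume form on $G$. Under \eqref{eq:lang} we have $dA\cdot A^{-1}=dg\cdot g^{-1}$ and $\det A=(\det g)^{1-q}$. So the standard volume form $\nu$ of $S$ is, up to a constant, $(\det A)^n(\det g)^d\,\mu\wedge du$. Hence, up to a constant,
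\[
(\mu\wedge du)^{\otimes(q-1)}=(\det A)^{d-n(q-1)}\,\nu^{\otimes(q-1)}.
\]
For $d\geq n(q-1)$, this shows that $\eta$ is regular on the smooth variety $Q$. Every divisor over $X$ has a center on $Q$ by Proposition~\ref{prop:quot}, so $\eta$ has no pole along it. Thus $X$ is canonical.
\end{proof}

\section{Weighted blow-ups and the proof of Theorem~\ref{thm:flow}}\label{sec:three}

Embed $W$ equivariantly in a projective space which it spans. Choose homogeneous coordinates $y_a$ on which $\lambda$ has weights $c_a$, so that $\lambda(s)[y_a]=[s^{c_a}y_a]$. Let $c_-$ and $c_+$ be the smallest and largest weights. For an integer $c$, let $J_c\subset\CO_W$ be the ideal generated by the $y_a$ with $c_a\leq c$, and let $W_c=W\setminus V(J_c)$. These ideals are $P$-stable, and
\[
\emptyset\neq W_{c_-}\subset W_{c_-+1}\subset\cdots\subset W_{c_+}=W.
\]
We call a morphism $f:Y\to W$ of log smooth schemes \emph{transversal} if
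\[
P\times Y\longrightarrow W,\qquad(g,y)\longmapsto gf(y)
\]
is log smooth.

\subsection{A single blow-up}

Fix $c$ with $c_-<c\leq c_+$. Let
\[
B_c\subset\Spec_{W_c}\CO\bigl[t,\ t^{i-c}J_i\ (i<c)\bigr]
\]
be the complement of the common zero locus of the $t^{i-c}J_i$. Let $b:B_c\to W_c$ be the projection. The group $P$ acts on $B_c$, fixing $t$. The quotient of $B_c$ by the $\Gm$-action which scales $t$ is a stack-theoretic weighted blow-up of $W_c$. The locus $t\ne0$ is $W_{c-1}\times\Gm$, and it equals $b^{-1}(W_{c-1})$.

The sections $t^{c_a-c}y_a$ are regular on $B_c$, and those with $c_a<c$ have no common zero. They define a morphism
\[
r=\lambda(t)b:B_c\longrightarrow W_{c-1}.
\]
For $g\in P$, the element ${}^tg=\lambda(t)g\lambda(t)^{-1}$ of $P$ is regular in $t$, and
\begin{equation}\label{eq:conj}
r(g\beta)={}^tg\cdot r(\beta).
\end{equation}

\begin{prop}\label{prop:step}
The variety $B_c$ is snc, with boundary the union of $\{t=0\}$ and the preimage under $b$ of the boundary of $W$. The morphism $r$ is transversal.
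\end{prop}

\begin{proof}
Both assertions are clear where $t\ne0$. Let $\beta$ be a point with $t=0$. Then $b(\beta)\in W_c\setminus W_{c-1}$. So $x_0=\lim_{s\to0}\lambda(s)b(\beta)$ is a fixed point at which some $y_{a_0}$ of weight $c$ is nonzero. The assertions are invariant under $\lambda(\Gm)\subset P$. It therefore suffices to prove them over a $\lambda$-stable neighborhood $U$ of $x_0$.

Start with $U=\{y_{a_0}\neq0\}$. Its coordinate ring is graded, with generators $y_a/y_{a_0}$ of weight $c_a-c$. Over $U$, the algebra defining $B_c$ is generated by $t$ and the elements $t^{\alpha}f$, for $f$ homogeneous of weight $\alpha$. The map $r$ sends $b^{-1}(U)$ to $U$, with $r^*f=t^{\alpha}f$. All this remains true if we invert a function of weight zero. In this way we can remove any $\lambda$-stable closed subset not containing $x_0$, since a homogeneous function which is nonzero at $x_0$ has weight zero.

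Choose homogeneous regular parameters $z_1,\ldots,z_m$ at $x_0$, of weights $\alpha_i$, such that the boundary components through $x_0$ are $z_i=0$ for $i$ in a set $I$. This is possible because the components are $\lambda$-stable. After shrinking $U$, we may assume:
\begin{itemize}
\item the map $z:U\to\BA^m$ is \'etale, and the boundary is $\prod_{i\in I}z_i=0$;
\item each generator of weight $\alpha<0$ lies in the ideal generated by the monomials of weight at most $\alpha$ in the $z_i$ with $\alpha_i<0$.
\end{itemize}
The second condition holds in the completed local ring at $x_0$, where the generator is a sum of monomials of weight $\alpha$. So it holds in the local ring, and the locus where it fails is closed and $\lambda$-stable.

The algebra is now generated over $\CO(U)$ by $t$ and the $t^{\alpha_i}z_i$ with $\alpha_i<0$. By flatness of $z$, it is \'etale over the polynomial ring $k[t,z'_1,\ldots,z'_m]$, where
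\begin{equation}\label{eq:chart}
b^*z_i=t^{\max(-\alpha_i,0)}z'_i,\qquad r^*z_i=t^{\max(\alpha_i,0)}z'_i.
\end{equation}
The boundary is $t\prod_{i\in I}z'_i=0$. This proves the first assertion.

The log tangent bundle of $U$ has the basis $\theta_i=z_i\partial/\partial z_i$ for $i\in I$ and $\theta_i=\partial/\partial z_i$ for $i\notin I$. By \eqref{eq:chart}, the image of the log differential of $r$ contains $\theta_i$ whenever $i\in I$ or $\alpha_i\leq0$. Let $\mathcal N$ be the quotient of the log tangent bundle by these $\theta_i$. It remains to show that $\Lie P$ generates $\mathcal N$.

At $x_0$, the vector $\theta_i$ has weight $0$ for $i\in I$ and weight $\alpha_i$ otherwise. So the fiber of $\mathcal N$ at $x_0$ is the positive weight part of the log tangent space. By log homogeneity, it is the image of the positive weight part of $\Lie G$, which lies in $\Lie P$. The locus where $\Lie P$ does not generate $\mathcal N$ is closed and $\lambda$-stable, and we remove it by shrinking $U$ once more.
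\end{proof}

\begin{lem}\label{lem:induct}
Let $f:Y\to W_c$ be transversal, and let $Y'=Y\times_{f,\,W_c,\,b}B_c$. Then $Y'$ is log smooth, and the morphism $f':Y'\to W_{c-1}$ induced by $r$ is transversal.
\end{lem}

\begin{proof}
Since $b$ is $P$-equivariant, the morphism
\[
P\times Y'\longrightarrow B_c,\qquad(g,y,\beta)\longmapsto g\beta
\]
is the base change along $b$ of $(g,y)\mapsto gf(y)$. It is therefore log smooth. Hence $P\times Y'$ is log smooth, and so is its retract $Y'$. By Proposition~\ref{prop:step}, the morphism
\[
P\times P\times Y'\longrightarrow W,\qquad(h,g,y,\beta)\longmapsto h\,r(g\beta)
\]
is log smooth too. By \eqref{eq:conj}, it is the composite of the surjection $(h,g,y,\beta)\mapsto(h\cdot{}^tg,y,\beta)$ onto $P\times Y'$ and the map $(h,y')\mapsto hf'(y')$. So the latter map is surjective on log tangent spaces, and (L1) applies.
\end{proof}

\begin{lem}\label{lem:between}
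Let $Y$ be a variety with a morphism $\beta:Y\to B_c$ such that $\beta^*t\neq0$. If a function $\sigma$ on $Y$ divides $\beta^*t$, then the rational map $\lambda(\sigma)\,b\beta:Y\dashrightarrow W$ is regular.
\end{lem}

\begin{proof}
The map is given by the sections $\sigma^{c_a-c}y_a$. They are regular for $c_a\geq c$, and for $c_a<c$ they equal $(t/\sigma)^{c-c_a}(t^{c_a-c}y_a)$. At a point where $t\neq0$, the function $\sigma$ is a unit. At a point where $t=0$, some $y_a$ of weight $c$ is nonzero. So the sections have no common zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:flow}}

Put $Y_{c_+}=W$ and $r_{c_+}=\mathrm{id}$. For $c>c_-$, define
\[
Y_{c-1}=Y_c\times_{r_c,\,W_c,\,b}B_c,
\]
and let $r_{c-1}:Y_{c-1}\to W_{c-1}$ be induced by $r$. By Lemma~\ref{lem:induct}, every $Y_c$ is log smooth and every $r_c$ is transversal. Let $t_c$ denote the function $t$ on $B_c$, and put
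\[
T_c=t_ct_{c+1}\cdots t_{c_+},\qquad T_{c_++1}=1.
\]
Let $\BT_c$ be the torus with coordinates $t_{c+1},\ldots,t_{c_+}$, and let $\psi:Y_c\to W$ be the projection to $Y_{c_+}$. Then
\begin{equation}\label{eq:rc}
r_c=\lambda(T_{c+1})\psi,\qquad Y_c^\circ=(W^\circ\cap W_c)\times\BT_c.
\end{equation}

\smallskip\noindent\emph{Group actions and properness.}
We claim that the action of $P\times\BT_c$ on $Y_c^\circ$ extends to $Y_c$, and that $[Y_c/\BT_c]$ is a proper stack with finite diagonal and projective coarse space. This is clear for $c=c_+$. Assume it for $c$. By \eqref{eq:rc}, for $(g,\tau)\in P\times\BT_c$ we have
\[
r_c((g,\tau)y)=\lambda(T_{c+1}(\tau))\cdot{}^{T_{c+1}(y)}g\cdot r_c(y).
\]
The factor in front of $r_c(y)$ is a morphism to $P$. Hence the ideals $r_c^{-1}J_i\cdot\CO_{Y_c}$ are stable under $P\times\BT_c$.

By (L1) and (L2), the variety $Y_{c-1}$ is the normalization of the variety obtained from these ideals by the formula defining $B_c$. So the action lifts to $Y_{c-1}$ and commutes with scaling $t_c$. Moreover, $[Y_{c-1}/\BT_{c-1}]$ is finite over the stack-theoretic Proj of a finitely generated graded algebra on $[Y_c/\BT_c]$. Such a Proj is proper with finite diagonal over its base, and it induces a projective morphism on coarse spaces. This proves the claim.

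\smallskip\noindent\emph{Regularity of the map.}
Write $Y=Y_{c_-}$ and $\BT=\BT_{c_-}$. Let $\widehat Y$ be an snc log blow-up of $Y\times\BP^1$ on which all the monomial ideals $(s,T_c)$ become invertible. These ideals are understood to be trivial away from $s=0$. The group $P\times\Gm\times\BT$ acts on $\widehat Y$ by (L3).

Work near a point of $\widehat Y$ with $s\neq\infty$. For each $c$, one of $s$ and $T_c$ divides the other. Let $c\geq c_-$ be minimal such that $T_{c+1}$ divides $s$, and put $\sigma=s/T_{c+1}$. By \eqref{eq:rc},
\[
\lambda(s)\psi=\lambda(\sigma)r_c.
\]
If $c>c_-$, then $s$ divides $T_c$, so $\sigma$ divides $t_c$. The map is then regular by Lemma~\ref{lem:between}. If $c=c_-$, it is given by the regular sections $\sigma^{c_a-c_-}r_c^*y_a$, and those with $c_a=c_-$ have no common zero. Thus $\lambda(s)\psi$ is a $\BT$-invariant morphism on the locus $s\neq\infty$ of $\widehat Y$.

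\smallskip\noindent\emph{Passage to a variety.}
The stack $\mathcal Y=[\widehat Y/\BT]$ is smooth and proper, with finite diagonalizable stabilizers and projective coarse space. Its boundary has simple normal crossings, and the complement of the boundary is the variety $(W^\circ\cap W_{c_-})\times\Gm$. Order the boundary components arbitrarily.

We apply Bergh's destackification theorem \cite[Theorem~1.2]{Bergh}, which holds in every characteristic. For a smooth stack with finite inertia, diagonalizable stabilizers and an ordered simple normal crossings divisor, it gives a sequence of smooth blow-ups and root constructions with the following property. The coarse space of the last stack is smooth, and the transformed divisor together with the exceptional divisors descends to a simple normal crossings divisor on it. The sequence is functorial for smooth stabilizer-preserving morphisms.

Let $\widetilde W$ be the coarse space obtained from $\mathcal Y$ in this way. It is projective, since blow-ups induce projective morphisms on coarse spaces and root constructions do not change them. Functoriality for the action and projection maps $(P\times\Gm)\times\mathcal Y\to\mathcal Y$ shows that all centers are invariant, so $P\times\Gm$ acts on $\widetilde W$. Functoriality also shows that the sequence is trivial over the complement of the boundary, which is a smooth variety. This gives (1). Finally, the morphism $\mathcal Y\to W\times\BP^1$ and the morphism $\lambda(s)\psi$ have schemes as targets, so they factor through coarse spaces. This gives the map $\widetilde W\to W\times\BP^1$ and (2). \qed

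\begin{thebibliography}{99}
\bibitem{Benson} D. Benson, \emph{Polynomial invariants of finite groups}, London Math. Soc. Lecture Note Ser. 190, Cambridge Univ. Press, 1993.
\bibitem{Bergh} D. Bergh, \emph{Functorial destackification of tame stacks with abelian stabilisers}, Compos. Math. 153 (2017); arXiv:1409.5713.
\bibitem{BB} A. Bia\l ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973).
\bibitem{Buonerba} F. Buonerba, \emph{Functorial resolution of tame quotient singularities in positive characteristic}, arXiv:1511.00550.
\bibitem{CT} Y. Chen and Z. Tang, \emph{Vector invariant fields of finite classical groups}, arXiv:1812.04781.
\bibitem{CP} V. Cossart and O. Piltant, \emph{Resolution of singularities of threefolds in positive characteristic I, II}, J. Algebra 320 (2008) and 321 (2009).
\bibitem{DL} P. Deligne and G. Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. 103 (1976).
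\bibitem{Drinfeld} V. Drinfeld, \emph{Varieties of modules of $F$-sheaves}, Funct. Anal. Appl. 21 (1987).
\bibitem{FL} L. Fan and H. Li, \emph{Resolutions of linear $p$-cyclic quotient singularities}, arXiv:2609.07182.
\bibitem{Huruguen} M. Huruguen, \emph{Log homogeneous compactifications of some classical groups}, Doc. Math. 20 (2015).
\bibitem{Kato1} K. Kato, \emph{Logarithmic structures of Fontaine--Illusie}, in Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989.
\bibitem{Kato2} K. Kato, \emph{Toric singularities}, Amer. J. Math. 116 (1994).
\bibitem{Lafforgue} L. Lafforgue, \emph{Pavages des simplexes, sch\'emas de graphes recoll\'es et compactification des $\mathrm{PGL}_r^{n+1}/\mathrm{PGL}_r$}, Invent. Math. 136 (1999); erratum, 145 (2001).
\bibitem{Niziol} W. Nizio\l, \emph{Toric singularities: log-blow-ups and global resolutions}, J. Algebraic Geom. 15 (2006).
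\bibitem{OS} G. Occhetta and L. E. Sol\'a Conde, \emph{Chow quotients of $\mathbb C^*$-actions on convex varieties}, arXiv:2503.19663.
\bibitem{Thaddeus} M. Thaddeus, \emph{Geometric invariant theory and flips}, J. Amer. Math. Soc. 9 (1996).
\bibitem{Thaddeus2} M. Thaddeus, \emph{Complete collineations revisited}, Math. Ann. 315 (1999).
\bibitem{Wlodarczyk} J. W\l odarczyk, \emph{Functorial resolution by torus actions}, arXiv:2203.03090.
\bibitem{WY} M. M. Wood and T. Yasuda, \emph{Mass formulas for local Galois representations and quotient singularities II: dualities and resolution of singularities}, arXiv:1505.07577.
\bibitem{YZZ} J. Yang, I. Zachos and Z. Zhao, \emph{Regular integral models of Shimura varieties and a conjecture of Pappas}, arXiv preprint, October 2026.
\bibitem{Yasuda} T. Yasuda, \emph{Open problems in the wild McKay correspondence and related fields}, arXiv:2107.07073.
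\end{thebibliography}

\end{document}
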